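\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Optimal transport maps without a contraction threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,d,m)$ be a proper geodesic metric measure space in which, locally uniformly, contracting a set towards a point by one fixed ratio retains some positive fraction of its measure. We prove that essential non-branching is equivalent to existence and uniqueness of optimal maps for every strictly convex non-decreasing function of the distance, and also to almost everywhere uniqueness of nearest points in compact sets. Earlier results needed a fraction larger than $1/2$. It follows that on such spaces essential non-branching does not depend on the transport exponent.

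We also show that the uniform bound cannot be replaced by positivity. There is a non-branching Finsler metric on $\R^4$, bi-Lipschitz to the Euclidean one, for which contractions never send a set of positive Lebesgue measure to a null set, and yet optimal maps fail to exist.
\end{abstract}

\maketitle

\section{Introduction}

Given probability measures $\mu_0,\mu_1$ on a metric space and a cost $c$, the problem of Monge is
\[
\inf_{T_\sharp\mu_0=\mu_1}\int c(x,T(x))\,\mu_0(dx).
\]
Kantorovich replaced maps by the set $\Pi(\mu_0,\mu_1)$ of plans with marginals $\mu_0,\mu_1$:
\begin{equation}\label{E:K}
\inf_{\pi\in\Pi(\mu_0,\mu_1)}\int c(x,y)\,\pi(dx\,dy).
\end{equation}
Minimizers of \eqref{E:K} exist in great generality, and one asks whether the minimizer is unique and lies on a graph. For $c=d^2$ and $\mu_0$ absolutely continuous this was proved in Euclidean space by Brenier \cite{Bre}, on Riemannian manifolds by McCann \cite{McC}, on the Heisenberg group by Ambrosio and Rigot \cite{ARi}, on Alexandrov spaces by Bertrand \cite{Ber}, and on non-branching $\mathsf{CD}(K,N)$ spaces by Gigli \cite{Gig}.

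Cavalletti and Huesmann \cite{CH} replaced curvature bounds by a condition on the set $B_{t,y}$ obtained by contracting $B$ towards a point $y$. They require, locally uniformly,
\begin{equation}\label{E:CH}
m(B_{t,y})\ge f(t)\,m(B),\qquad \limsup_{t\to0}f(t)>\tfrac12 .
\end{equation}
On proper non-branching spaces this gives unique optimal maps for $c=h\circ d$, with $h$ strictly convex and non-decreasing. For $c=d^2$, Cavalletti and Mondino \cite{CM} treated $\mathsf{MCP}(K,N)$ spaces which are only essentially non-branching in the sense of Rajala and Sturm \cite{RS}. The closest result to ours is due to Kell \cite{Kel}: under \eqref{E:CH}, optimal maps for $c=d^p$ exist and are unique if and only if the space is $p$-essentially non-branching. Two restrictions remain there. The constant $1/2$ is what forces two competing evolutions of a set to overlap. Moreover the non-branching hypothesis is tied to the cost, so that, for instance, it has to be assumed for both exponents when $\mathsf{CD}_p(K,N)$ and $\mathsf{CD}_q(K,N)$ are compared in \cite{ACCMS}. A different line of work \cite{ARa,LMS} uses doubling measures together with quantitative forms of non-branching.
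\medskip

In this paper both restrictions are removed. Any positive constant, at one single time $t$, can take the place of \eqref{E:CH}, and essential non-branching for one exponent then gives unique optimal maps for all the costs of \cite{CH}. On non-branching spaces the bound is needed only locally, away from a null set. It is natural to ask next whether the qualitative condition ``$m(B)>0$ implies $m(B_{t,y})>0$'' is enough, or whether doubling is. We answer both questions in the negative with one example.
\medskip

The idea that replaces the overlap argument is to \emph{extend optimal geodesics backwards}. We let a set $A$ of points with two targets evolve under a slightly dilated cost. Part of $A$ lands in $A$ again, and the landing points are interior branching points. This resembles the contact set argument of the Alexandrov--Bakelman--Pucci method, as in \cite{Cab}. The approximation by discrete targets is borrowed from \cite{FJ,CH}; we choose the weights so that it needs no hypothesis on branching. To pass from one cost to another we restrict to a level set of an intermediate potential, a device from \cite{Cav,CMi}.

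Section \ref{S:notation} fixes the setting and states the results. Section \ref{S:example} discusses the assumptions and constructs the example; the later sections do not depend on it. Section \ref{S:evolution} contains the evolution estimates, and Section \ref{S:final} the proofs of Theorems \ref{T:main} and \ref{T:local}.

\section{Notation and main results}\label{S:notation}

Throughout, $(X,d,m)$ is a proper geodesic metric measure space:
\begin{itemize}
\item[-] closed balls are compact and any two points are joined by a minimizing geodesic;
\item[-] $m$ is a Borel measure, finite on compact sets.
\end{itemize}
We write $\G(X)$ for the constant speed minimizing geodesics on $[0,1]$, and $e_t(\gamma)=\gamma_t$. A point $z$ is a \emph{$t$-intermediate point} of $(x,y)$ if $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)d(x,y)$. The set of $t$-intermediate points of the pairs in $B\times\{y\}$ is $B_{t,y}$. We put $A^\ve=\{x:d(x,A)\le\ve\}$ and, for $R\subset X\times X$,
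\[
R(B)=\{z:(x,z)\in R\text{ for some }x\in B\}.
\]

Let $\HH$ be the class of strictly convex non-decreasing functions $h:[0,\infty)\to[0,\infty)$. These are continuous and strictly increasing. For $h\in\HH$ and $c=h\circ d$ consider the property
\begin{itemize}
\item[$(M_h)$] whenever $\mu_0\ll m$ and \eqref{E:K} is finite, there is exactly one optimal plan, and it is induced by a map.
\end{itemize}
An \emph{optimal dynamical plan} is a probability measure on $\G(X)$ whose image under $(e_0,e_1)$ is an optimal plan of finite cost. A subset of $\G(X)$ is \emph{non-branching} if any two of its elements which agree on some $[0,t]$, $t>0$, are equal. The space is non-branching if $\G(X)$ is. It is \emph{$p$-essentially non-branching} if every optimal dynamical plan for $d^p$, between absolutely continuous measures with finite $p$-th moments, is concentrated on a non-branching Borel set.

\begin{assumption}\label{A:1}
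For every compact $K\subset X$ there are $\tau\in(0,1)$ and $\kappa>0$ such that
\begin{equation}\label{E:ass}
m(B_{\tau,y})\ge\kappa\,m(B)
\end{equation}
for all compact $B\subset K$ and all $y\in K$.
\end{assumption}

A compact set $A$ is called \emph{good} if there are $\tau\in(0,1)$ and $\kappa,r_0>0$ such that \eqref{E:ass} holds for all compact $B\subset A$ and all $y\in A^{r_0}$. Under Assumption \ref{A:1} every compact set is good, so the following is weaker.

\begin{assumption}\label{A:2}
Every compact set of positive measure contains a good set of positive measure.
\end{assumption}

\begin{theorem}\label{T:main}
Under Assumption \ref{A:1} the following are equivalent:
\begin{itemize}
\item[(a)] the space is $p$-essentially non-branching for some $p\in(1,\infty)$;
\item[(b)] the space is $p$-essentially non-branching for every $p\in(1,\infty)$;
\item[(c)] for every non-empty compact $F\subset X$, $m$-almost every point has only one nearest point in $F$;
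\item[(d)] $(M_h)$ holds for some $h\in\HH$;
\item[(e)] $(M_h)$ holds for every $h\in\HH$.
\end{itemize}
If they hold, then in the situation of $(M_h)$ the optimal dynamical plan $\eta$ is unique as well, and $(e_t)_\sharp\eta\ll m$ for all $t\in[0,1)$.
\end{theorem}

\begin{theorem}\label{T:local}
Under Assumption \ref{A:2}, the properties {\rm(c)}, {\rm(d)} and {\rm(e)} are equivalent, and they hold if $X$ is non-branching.
\end{theorem}

Theorem \ref{T:main} removes the hypothesis of $q$-essential non-branching from the main result of \cite{ACCMS}, to which we refer for the definition of $\mathsf{CD}_p(K,N)$.

\begin{corollary}\label{C:CD}
Let $\supp m=X$, $m(X)=1$ and $p,q,N\in(1,\infty)$. If the space is $p$-essentially non-branching and satisfies $\mathsf{CD}_p(K,N)$, then it is $q$-essentially non-branching and satisfies $\mathsf{CD}_q(K,N)$.
\end{corollary}

The last result shows that the constant $\kappa$ cannot be dispensed with, even for an Ahlfors regular measure.

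\begin{theorem}\label{T:example}
There is a continuous reversible Finsler metric on $\R^4$, whose distance $d$ is bi-Lipschitz to the Euclidean one, such that for the Lebesgue measure $m$:
\begin{itemize}
\item[(i)] $(\R^4,d)$ is non-branching;
\item[(ii)] $m(B_{t,y})>0$ for all $y\in\R^4$, all $t\in(0,1)$ and all compact $B$ with $m(B)>0$;
\item[(iii)] there are compactly supported $\mu_0\ll m$ and $\mu_1$ such that, for every $h\in\HH$, no optimal plan is induced by a map.
\end{itemize}
\end{theorem}

\section{On Assumptions \ref{A:1} and \ref{A:2}}\label{S:example}

\begin{remark}
Assumption \ref{A:1} follows from \eqref{E:CH}, hence from the measure contraction property. It is clearly preserved when $m$ is multiplied by a measurable function locally bounded away from $0$ and $\infty$. This fails for \eqref{E:CH}: on $\R^n$, a density equal to $1$ on a half-space and to $3$ on its complement forces $f(t)\le1/3$ for small $t>0$. Assumption \ref{A:2} holds, for example, if outside a closed null set the space is locally a Riemannian manifold with its volume, however singular that closed set may be.
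\end{remark}

The rest of this section proves Theorem \ref{T:example}. We build a Cantor set $\Sigma$ of positive measure, and a continuous vector field with two integral curves issuing from each point of a large part of $\Sigma$. The metric makes these curves minimizing, as in Ma\~n\'e's Lagrangians \cite{Man}, while small obstacles prevent them from being extended backwards. Related phenomena are Larman's segments with an end set of positive measure \cite{Lar} and Kumar's non-unique trajectories \cite{Kum}.

We write $x=(s,q)\in\R\times\R^3$ and $q=(r,z)\in\R\times\R^2$. In this section $p\in\R^3$ is the momentum conjugate to $q$. Fix a smooth $\chi:\R^3\to[0,1]$, supported in the open unit ball and equal to $1$ for $|p|\le1/2$. By scaling, there is $C_0\ge2$ such that
\begin{equation}\label{E:C0}
\big\|D^2_p\big[\chi(p/\theta)(b\cdot p-V)\big]\big\|<C_0w/\theta
\quad\text{if } |b|\le3w,\ \ 0\le V\le13w\theta .
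\end{equation}

\medskip
{\it Cells.} Let $\ve_n=2^{-n}/100$. The square $[0,1]^2$ of the $(s,r)$-plane is the only cell of level $1$. A cell of level $n$ is a rectangle with sides $l_n$ in $s$ and $\delta_n$ in $r$. On it we use the rescaled coordinates $(\sigma,\rho)\in[0,1]^2$ and write $\ve=\ve_n$. Its \emph{core} is $[3\ve,1-3\ve]\times[5\ve,1-5\ve]$. Cutting the core into $2$ columns and $M_n$ rows of equal size gives the cells of level $n+1$. Put
\[
w_n=\frac{\delta_n}{\ve_nl_n},\qquad v_n=C_0w_n ,
\]
and choose $M_n$ so large that
\begin{equation}\label{E:v}
v_{n+1}\le\ve_n\delta_n/20 .
\end{equation}
In particular $v_{n+1}\le w_n/20$ and $\delta_n\to0$. Cells and cores are identified with their products with the $z$-plane. Let $\Sigma$ be the closed set of points lying in cells of all levels. Its trace on the $(s,r)$-plane has area $\prod(1-6\ve_n)(1-10\ve_n)>0$.

\medskip
{\it Cut-offs, obstacles and drifts.} In every cell of level $n$ we place the same smooth objects. They vanish near the boundary of the cell and are extended by zero.
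\begin{itemize}
\item[-] A cut-off $\zeta_n(\sigma,\rho)\in[0,1]$, equal to $1$ on $[\ve,1-\ve]^2$.
\item[-] An obstacle $U_n(\sigma,\rho)\in[0,1]$, supported in $(\ve,2\ve)\times(3\ve,1-3\ve)$. For $\rho\in[4\ve,1-4\ve]$ it does not depend on $\rho$, and equals $1$ if $\sigma\in[5\ve/4,7\ve/4]$.
\item[-] A mixing field in the $z$ directions, of norm at most $3w_n$, supported where $\sigma\in(1-3\ve,1-2\ve)$, $\rho\in(3\ve,1-3\ve)$, $z\in(0,1)^2$. For $\rho\in[4\ve,1-4\ve]$ it does not depend on $\rho$, and its flow across the cell, with $s$ as time, is a diffeomorphism $g_n$ of $\R^2$.
\item[-] A funnel field in the $r$ direction, given by $d\rho/d\sigma=-a(\sigma)f(\rho)$. Here $0\le a\le3/\ve$ is supported in $(1-2\ve,1-\ve)$ with $\int a=2$, and $0\le f\le1$ is supported in $(\ve,1-\ve)$ with $f=1$ on $[2\ve,1-2\ve]$.
\end{itemize}
Let $b_n:\R^4\to\R^3$ be the sum of the two fields, so that $|b_n|\le3w_n$.

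The mixing fields are chosen as follows. Fix open discs $O_1,O_2\subset(0,1)^2$ with disjoint closures, and let $\mathcal Q_n$ be the grid of open squares of side $1/\lceil1/\delta_n\rceil$ in $[0,1]^2$. With $G_n=g_1\circ\dots\circ g_n$ and $G_0=\mathrm{id}$, we require
\begin{equation}\label{E:mix}
G_n^{-1}(O_i)\text{ meets every square of }\mathcal Q_{n+1},\qquad i=1,2 .
\end{equation}
This holds for $n=0$. Assume it for $n-1$. For each $i$ and each square of $\mathcal Q_{n+1}$, choose a point in that square, and a destination in $G_{n-1}^{-1}(O_i)$ lying in the same square of $\mathcal Q_n$ as the point. For a generic choice, the uniform straight motions to the destinations do not collide. The available time is $\ve_nl_n$ and the distances are at most $\sqrt2\,\delta_n$. After reparametrizing time so that the motions rest near both ends, bump functions extend their velocities to a field of norm at most $3w_n$. This gives \eqref{E:mix}.

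\medskip
{\it The metric.} Put
\[
\lambda_n=\sup\big(v_n|\nabla\zeta_n|+\|Db_n\|\big),\quad
\theta_1=\frac1{4v_1},\quad \theta_{n+1}=\frac{e^{-\lambda_n}\theta_n}{8},\quad V_n=13w_n\theta_nU_n,
\]
with derivatives taken in $x$. Let $J(p)=\int_0^{|p|}j$, where $j$ is continuous, $j(0)=0$, $j$ is smooth with $j'>0$ on $(0,\infty)$, and
\[
j(u)=v_nu/\theta_n\ \text{ on }[\theta_n/2,\theta_n],\qquad j(\theta_n/4)=2v_{n+1}.
\]
For $n\ge0$ let $J_n$ be a smooth radial function with positive definite Hessian, $J_n(0)=0$, and $J_n=J$ for $|p|\ge\theta_{n+1}/4$. It is obtained by changing $j$ near $0$ without changing its integral. Define
\[
H(x,p)=J_0(p)+\sum_{n\ge1}\Big[\zeta_n(x)(J_n-J_{n-1})(p)+\chi(p/\theta_n)\big(b_n(x)\cdot p-V_n(x)\big)\Big].
\]
The $n$-th summand vanishes outside the cells of level $n$ and for $|p|\ge\theta_n$. It is $O(v_n)$, together with its gradient in $p$. Hence $H$ and $H_p$ are continuous, and $H$ is smooth outside $\Sigma\times\{0\}$. For $x\in\Sigma$ we have $H=J$. If $x$ lies in a cell of level $n$ but not in the interior of its core, then
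\begin{equation}\label{E:Hn}
H=(1-\zeta_n)J_{n-1}+\zeta_nJ_n+\chi(p/\theta_n)(b_n\cdot p-V_n).
\end{equation}
For $\theta_n/2\le|p|\le\theta_n$ the first two terms add up to $J$, whose Hessian is $(v_n/\theta_n)\mathrm{Id}$. For other $p$ the last term is locally affine. By \eqref{E:C0}, $H_{pp}>0$ outside $\Sigma\times\{0\}$. Finally
\[
H(x,0)=-V(x),\qquad H_p(x,0)=b(x),\qquad\text{where } V=\sum V_n,\quad b=\sum b_n .
\]
The field $b$ is continuous, vanishes on $\Sigma$, and is smooth outside $\Sigma$.

Since $J\le1/4$ for $|p|\le\theta_1$, there is a centrally symmetric convex body of covectors $(\xi,p)\in\R\times\R^3$ whose boundary contains the cap $\{\xi=1-J(p),\ |p|\le\theta_1\}$, and is smooth with positive curvature away from the poles $(\pm1,0)$. Replace this cap by $\{\xi=1-H(x,p)\}$, and the opposite cap symmetrically. The result is the dual unit ball of our Finsler metric at $x$. The metric is continuous, reversible and uniformly comparable to the Euclidean one, so $(\R^4,d)$ is proper and geodesic.

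Call \emph{exceptional} the vectors $\pm(1,0)$ at points of $\Sigma$. Near every other unit vector the metric is smooth and strongly convex. An \emph{extremal} is a solution of the geodesic equation whose velocity is never exceptional. On the upper cap, with $s$ as parameter, this equation is
\[
q'=H_p,\qquad p'=-H_q .
\]
A curve $s\mapsto(s,q(s))$ with $|q'|\le v_1$ has length $\int(1+L)\,ds$, where
\[
L(x,q')=\max_p\big(p\cdot q'-H(x,p)\big)\ge V(x).
\]
Testing with the unit covector $(1+V,0)$ shows that $s$ is $1$-Lipschitz. It also shows that the curves whose length equals the increment of $s$ are exactly the integral curves of $(1,b)$ contained in $\{V=0\}$.

\begin{lemma}\label{L:C1}
Every unit speed geodesic $\gamma$ is $C^1$, and is an extremal near each parameter at which its velocity is not exceptional.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $u$ be a non-exceptional unit vector at $x_0$. We claim that two points near $x_0$, whose difference has direction near $u$, are joined by only one geodesic, and that this is an extremal with velocity near $u$. For smooth strongly convex metrics this is classical \cite[Chapter 6]{BCS}, which settles the case $x_0\notin\Sigma$.

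If $x_0\in\Sigma$, replace $H$, for $x$ near $x_0$, by a regularized maximum of $H$ and $\eta(1+|p|^2)$ with $\eta>0$ small. (Regularized means that the function $\max$ on $\R^2$ is convolved with a narrow even kernel.) As $H(x,\cdot)\to J$ uniformly when $x\to x_0$, this changes $H$ only for small $p$, and removes it altogether near $p=0$. We obtain near $x_0$ a smooth strongly convex metric which is nowhere larger than ours and agrees with ours near $(x_0,u)$. Its short minimizers in directions near $u$ are therefore the unique minimizers of our metric.

{\it Step 2.} If $\gamma$ is an extremal on an interval, it follows this extremal for as long as both are defined. Indeed, apply Step 1 to a point shortly before an end of the interval and a point a much shorter distance beyond it.

Fix a parameter $t$, and consider the limit directions of $\gamma(t'')-\gamma(t')$ as $t'<t''$ tend to $t$. Suppose one of them, $u$, is not exceptional at $\gamma(t)$. By Step 1, $\gamma$ is an extremal with velocity near $u$ on intervals arbitrarily close to $t$. These extremals exist for a uniform time, so $\gamma$ is an extremal near $t$. Otherwise $\gamma(t)\in\Sigma$ and all limit directions are $\pm(1,0)$. By connectedness only one sign occurs. Thus $\gamma$ is strictly differentiable at every $t$, hence $C^1$.
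\end{proof}

In particular the momentum is continuous along a geodesic, and $p=0$ where the velocity is exceptional.

\begin{lemma}\label{L:exc}
Let $\gamma$ be a geodesic with velocity $(1,0)$ at $x\in\Sigma$. Then $x$ is the initial point of $\gamma$. Moreover $\gamma$ is an integral curve of $(1,b)$ contained in $\{V=0\}$, and does not meet $\Sigma$ again.
\end{lemma}

\begin{proof}
We parametrize $\gamma$ by $s$, which is possible while $|p|<\theta_1$. Let $Q_n$ be the cell of level $n$ containing $x$; the point $x$ lies in its core. All statements about $\gamma$ are meant for as long as it is defined.

{\it Step 1.} On the part $[3\ve,1-3\ve]^2$ of $Q_n$ we have $H=J$ for $|p|\ge\theta_{n+1}$. There $p$ is locally constant wherever $|p|>\theta_{n+1}$. Since $p=0$ at $x$, it follows that $|p|\le\theta_{n+1}$. By convexity $|H_p|$ is largest on the boundary of this ball, so
\begin{equation}\label{E:core}
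|p|\le\theta_{n+1},\qquad |q'|\le v_{n+1}.
\end{equation}
By \eqref{E:v}, a speed of at most $2v_{n+1}$, kept along a whole row of cells of level $n$, changes $\rho$ by at most $\ve/5$. (For $n=1$ the row is the cell itself.) Hence \eqref{E:core} holds for all $\sigma\in[3\ve,1-3\ve]$.

Outside the cores, \eqref{E:Hn} gives
\begin{equation}\label{E:out}
|q'-b_n|\le2v_{n+1},\quad |p'|\le\lambda_n|p|
\qquad\text{if } |p|\le\theta_n/4\text{ and }\nabla_qV_n=0 .
\end{equation}
A row has length at most $1$ and $e^{\lambda_n}\theta_{n+1}=\theta_n/8$. So after leaving the core of $Q_n$, the bound $|p|\le\theta_n/4$ persists as long as $\gamma$ stays in the row, outside the cores, and in the region $\nabla_qV_n=0$.

{\it Step 2.} Suppose $x$ is not the initial point. For large $n$, $\gamma$ is defined back to the side $\sigma=0$ of $Q_n$. By Step 1, on $0\le\sigma\le3\ve$ it satisfies $\rho\in[4\ve,1-4\ve]$ and $|q'|\le w_n$. It therefore crosses the obstacle, and on this interval
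\[
\int L\,ds\ge\int V_n\,ds\ge\tfrac{13}{2}\,w_n\theta_n\ve l_n .
\]
Take the competitor with the same endpoints and the same $z(s)$, for which $\rho$ moves linearly to $2\ve$ during $[0,\ve]$, rests during $[\ve,2\ve]$, and returns linearly during $[2\ve,3\ve]$. It has $|q'|\le2w_n\le v_n$, and $V_n=0$, $b_n=0$ along it. There $H\ge0$, and the maximum defining $L$ is attained in $|p|\le\theta_n$. So $L\le2w_n\theta_n$ and $\int L\,ds\le6w_n\theta_n\ve l_n$. This contradicts minimality.

{\it Step 3.} Let $s_n$ be the largest value of $s$ on the core of $Q_n$, and $s_0=1$. Then $s_n\downarrow s(x)$, and the row of $Q_n$ ends at $s_{n-1}$. We follow $\gamma$ on $[s_n,s_{n-1}]$ by means of \eqref{E:out}, recalling that the total error in $\rho$ is at most $\ve/5$.

The curve crosses the mixing zone of $Q_n$ with $\rho\in[4\ve,1-4\ve]$. In the funnel it reaches $\rho\le2\ve$, since otherwise $f=1$ throughout and $\rho$ would decrease by more than $1$. The funnel field never increases $\rho$, and vanishes for $\rho\le\ve$. So from then on $\rho\in[4\ve/5,11\ve/5]$ up to the end of the row. This strip contains no core, obstacle or mixing zone.

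Thus on $[s_n,s_{n-1}]$ the curve avoids $\Sigma$, lies in $\{V=0\}$, and satisfies $|p|\le e^{\lambda_n}|p(s_n)|$. Iterating and using \eqref{E:core}, on this interval
\[
|p|\le e^{\lambda_n+\dots+\lambda_N}\theta_{N+1}=8^{\,n-N-1}\theta_n\qquad\text{for all }N\ge n .
\]
Hence $p=0$ and $q'=b$. For $s\ge1$ we have $H=J_0$, and $p$ remains $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
{\it Step 1.} By Lemma \ref{L:exc} and reversibility, exceptional velocities occur only at endpoints of geodesics. So the interior of a geodesic is an extremal, and (i) follows from uniqueness for the geodesic equation.

Since $b$ is smooth outside $\Sigma$, its integral curves are unique backwards until they reach $\Sigma$. Lemma \ref{L:exc} then gives:
\begin{itemize}
\item[$(*)$] for every $y$ there is at most one $x\ne y$ joined to $y$ by a geodesic whose velocity at $x$ is exceptional.
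\end{itemize}

{\it Step 2.} We prove (ii). Let $B$ be compact with $m(B_{t,y})=0$. By $(*)$, all points of $B$ except at most two lie in $B'\cup B''$. Here the points of $B'$ are joined to $y$ by a minimizing extremal, and those of $B''$ by a geodesic with exceptional velocity at $y$.

The map $\exp_y$ is smooth on the open set of $u\ne0$ whose extremal exists on $[0,1]$. Suppose the extremal of $u$ is minimizing and ends in $B$. A minimizing extremal has no interior conjugate points, by Jacobi's theorem \cite[Chapter 7]{BCS}, whose proof only uses the metric near the velocities of the curve. So $\exp_y$ is a local diffeomorphism at $(1-t)u$, and it maps this vector into $B_{t,y}$. These $u$ therefore form a null set, and so does their image $B'$.

For $x\in B''$, the geodesic from $y$ is an integral curve of $(1,b)$ which avoids $\Sigma$ after $y$ and has $s$ as arclength. Its $t$-intermediate point is obtained by following the flow from $x$ back to the level $s=t\,s(y)+(1-t)s(x)$. This operation is a local diffeomorphism near $x$, so $B''$ is null too. Hence $m(B)=0$.

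{\it Step 3.} We prove (iii). Put $A=\Sigma\cap\{z\in[0,1]^2\}$ and $F_i=\{1\}\times[0,1]\times\overline{O_i}$. Let $x=(s,r,z)\in A$. By \eqref{E:mix} there are $z_N\in G_N^{-1}(O_i)$ with $z_N\to z$. Consider the integral curve of $(1,b)$ starting at $(s_N,r,z_N)$. By the description in Step 3 of Lemma \ref{L:exc}, now without error term, it stays in $\{V=0\}$ and undergoes $g_N,g_{N-1},\dots,g_1$ once each. So it arrives in $F_i$. As $N\to\infty$, a subsequence converges to an integral curve from $x$ to $F_i$ contained in $\{V=0\}$. Thus
\[
d(x,F_1)=d(x,F_2)=1-s(x)\qquad\text{for all }x\in A.
\]
Let $\mu_0$ be the normalized restriction of $m$ to $A$, and let $T_i(x)\in F_i$ be Borel choices of nearest points. Put $\pi=\frac12\sum_i(\mathrm{id},T_i)_\sharp\mu_0$ and let $\mu_1$ be its second marginal. Every plan between $\mu_0$ and $\mu_1$ costs at least $\int h(1-s)\,d\mu_0$, which is the cost of $\pi$. So optimal plans are concentrated on pairs with $d(x,y)=1-s(x)$. The geodesic joining such a pair is an integral curve of $(1,b)$, hence has exceptional velocity at $x$. By $(*)$, $x$ is a function of $y$. Therefore $\pi$ is the only optimal plan, and it is not induced by a map.
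\end{proof}

\section{Evolution estimates}\label{S:evolution}

We return to a general space $(X,d,m)$. No hypothesis on branching is made in this section.

A \emph{triple} $(h,Y,\psi)$ consists of $h\in\HH$, a non-empty compact set $Y$ and a continuous function $\psi:Y\to\R$. For $a>0$ put $h_a(r)=a\,h(r/a)$ and
\[
\f_a(x)=\min_{y\in Y}\big\{h_a(d(x,y))-\psi(y)\big\}.
\]
Let $\Gamma_a$ be the set of pairs $(x,y)\in X\times Y$ realizing the minimum. For $a>b>0$ put
\[
R_{a,b}=\{(x,z):\f_a(x)=h_{a-b}(d(x,z))+\f_b(z)\}.
\]
The functions $\f_a$ are continuous, and the sets $\Gamma_a$, $R_{a,b}$ are closed. The first lemma collects standard facts on the Hopf--Lax formula.

\begin{lemma}\label{L:HL}
Let $a>b>0$ and $t=(a-b)/a$.
\begin{itemize}
\item[(i)] $\f_a(x)\le h_{a-b}(d(x,z))+\f_b(z)$ for all $x,z$.
\item[(ii)] If $(x,y)\in\Gamma_a$ and $z$ is a $t$-intermediate point of $(x,y)$, then $(x,z)\in R_{a,b}$ and $(z,y)\in\Gamma_b$.
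\item[(iii)] If $(x,z)\in R_{a,b}$ and $(z,y)\in\Gamma_b$, then $(x,y)\in\Gamma_a$ and $z$ is a $t$-intermediate point of $(x,y)$.
\item[(iv)] If $(x,z)\in R_{a,b}$ and $(z,w)\in R_{b,b'}$, then $(x,w)\in R_{a,b'}$ and $z$ is an $\frac{a-b}{a-b'}$-intermediate point of $(x,w)$.
\item[(v)] If $(x,y)\in\Gamma_a$ and $(x,y')\in\Gamma_b$, then $d(x,y')\le d(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $h$ is strictly increasing and strictly convex,
\begin{equation}\label{E:conv}
h_a(d(x,y))\le h_{a-b}(d(x,z))+h_b(d(z,y)),
\end{equation}
with equality exactly when $z$ is a $t$-intermediate point of $(x,y)$. Subtracting $\psi(y)$ and minimizing gives (i). In (ii) we have
\[
\f_a(x)=h_{a-b}(d(x,z))+h_b(d(z,y))-\psi(y)\ge h_{a-b}(d(x,z))+\f_b(z)\ge\f_a(x),
\]
so equality holds throughout. In (iii) the first of these equalities holds by hypothesis, and its right hand side is at least $h_a(d(x,y))-\psi(y)\ge\f_a(x)$. So equality holds here and in \eqref{E:conv}. The proof of (iv) is the same, with $\f_{b'}(w)$ in place of $-\psi(y)$ and using (i).

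In (v), adding the two minimality conditions gives $(h_b-h_a)(d(x,y'))\le(h_b-h_a)(d(x,y))$. The function $h_b-h_a$ is strictly increasing, because $h'_+(r/b)>h'_+(r/a)$ for $r>0$.
\end{proof}

By (ii) and (iii), $R_{a,b}(B)$ is the set of $t$-intermediate points of the pairs of $\Gamma_a$ which start in $B$. It is compact if $B$ is.

\begin{lemma}\label{L:discrete}
Let $A$ be compact, and suppose \eqref{E:ass} holds for all compact $B\subset A$ and all $y\in Y$. Then $m(R_{a,(1-\tau)a}(B))\ge\kappa\,m(B)$ for all $a>0$ and all compact $B\subset A$.
\end{lemma}

\begin{proof}
{\it Step 1.} Suppose first that $Y$ is finite and $\psi$ is injective. Put $b=(1-\tau)a$. The compact sets $B^y=\{x\in B:(x,y)\in\Gamma_a\}$ cover $B$. We claim that their contractions $(B^y)_{\tau,y}$ are pairwise disjoint.

Let $z\in(B^y)_{\tau,y}\cap(B^{y'})_{\tau,y'}$, and take $x\in B^y$ such that $z$ is a $\tau$-intermediate point of $(x,y)$. By Lemma \ref{L:HL}(ii), $(x,z)\in R_{a,b}$ and $(z,y')\in\Gamma_b$. By (iii), $(x,y')\in\Gamma_a$ and $d(x,y')=d(x,z)/\tau=d(x,y)$. Hence $\psi(y)=\psi(y')$, and $y=y'$. It follows that
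\[
m(R_{a,b}(B))=\sum_{y}m\big((B^y)_{\tau,y}\big)\ge\kappa\sum_ym(B^y)\ge\kappa\,m(B).
\]

{\it Step 2.} In general, take finite $1/n$-nets $Y_n\subset Y$ and injective $\psi_n:Y_n\to\R$ with $|\psi_n-\psi|\le1/n$. Let $E_n$ be the set $R_{a,b}(B)$ of the triple $(h,Y_n,\psi_n)$. The $E_n$ lie in one bounded set, so Step 1 gives $m(\limsup E_n)\ge\kappa\,m(B)$. The potentials of these triples converge to $\f_a$ uniformly on $B$. By compactness of $B\times Y$, a point lying in infinitely many $E_n$ is thus a $\tau$-intermediate point of a pair of $\Gamma_a$ starting in $B$.
\end{proof}

The estimate at one time now yields the same estimate at all small times.

\begin{proposition}\label{P:evo}
Let $A$ be good with constants $\tau,\kappa,r_0$. Let $D\ge r_0$ be an upper bound for $d$ on $A\times Y$. If $0<(a-b)/a<\tau r_0/D$, then
\[
m(R_{a,b}(B))\ge\kappa\,m(B)\qquad\text{for all compact }B\subset A .
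\]
\end{proposition}

\begin{proof}
Put $\lambda=(a-b)/\tau$, so that $\lambda<ar_0/D\le a$. The set $Y'=R_{a,a-\lambda}(A)$ is compact and contained in $A^{r_0}$. We apply Lemma \ref{L:discrete} to the triple $(h,Y',-\f_{a-\lambda})$, with $\lambda$ in place of $a$.

For $x\in A$, the minimum of $h_\lambda(d(x,\cdot))+\f_{a-\lambda}$ over $Y'$ equals $\f_a(x)$. If $y'$ is a minimizer and $z$ is a $\tau$-intermediate point of $(x,y')$, then by Lemma \ref{L:HL}(i)
\begin{align*}
\f_a(x)&=h_{\tau\lambda}(d(x,z))+h_{(1-\tau)\lambda}(d(z,y'))+\f_{a-\lambda}(y')\\
&\ge h_{a-b}(d(x,z))+\f_b(z).
\end{align*}
So $z\in R_{a,b}(x)$. By Lemma \ref{L:discrete}, the points $z$ obtained from $x\in B$ have measure at least $\kappa\,m(B)$.
\end{proof}

\begin{corollary}\label{C:evo}
Under Assumption \ref{A:1}, for every triple, every compact $A$ and every $b\in(0,1)$ there is $\kappa'>0$ such that $m(R_{1,b}(B))\ge\kappa'm(B)$ for all compact $B\subset A$.
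\end{corollary}

\begin{proof}
Let $K$ be a closed ball containing all intermediate points of the pairs in $A\times Y$. It is good. Write $b=\beta^n$, with $\beta$ so close to $1$ that Proposition \ref{P:evo} applies on $K$ to each $R_{\beta^j,\beta^{j+1}}$. Apply it $n$ times and use Lemma \ref{L:HL}(iv).
\end{proof}

\section{Existence and uniqueness of optimal maps}\label{S:final}

Everything will be reduced to the property
\begin{itemize}
\item[$(U)$] for every triple, $\Gamma_1(x)$ is a single point for $m$-almost every $x$.
\end{itemize}
We begin with the backward extension of geodesics.

\begin{lemma}\label{L:back}
Fix a triple and a good set $A$ with $m(A)>0$. For all small $s>0$, the compact set $\Lambda=R_{1+s,1}\cap(A\times A)$ has a first projection $Z$ of positive measure.
\end{lemma}

\begin{proof}
Let $D$ be as in Proposition \ref{P:evo}. For compact $B\subset A\setminus Z$ we have $R_{1+s,1}(B)\subset A^{sD}\setminus A$. For small $s$, Proposition \ref{P:evo} and inner regularity give
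\[
\kappa\,m(A\setminus Z)\le m(A^{sD}\setminus A).
\]
The right hand side tends to $0$ with $s$, because $A$ is compact.
\end{proof}

\begin{proposition}\label{P:U}
Under Assumption \ref{A:2}, property $(U)$ holds if $X$ is non-branching. It also holds if {\rm(c)} does.
\end{proposition}

\begin{proof}
Suppose that $(U)$ fails for a triple $(h,Y,\psi)$. We show that $X$ branches and that (c) fails.

{\it Step 1.} The sets $\{x:\diam\Gamma_1(x)\ge\delta\}$ are closed. For some $\delta>0$, one of them contains a good set $A$ with $m(A)>0$. Fix $s$, $\Lambda$ and $Z$ as in Lemma \ref{L:back}.

Let $(z,x)\in\Lambda$ and put $\ell=d(z,x)/s$. By Lemma \ref{L:HL}(iii), every $y\in\Gamma_1(x)$ satisfies
\[
(z,y)\in\Gamma_{1+s},\qquad d(x,y)=\ell,\qquad d(z,y)=(1+s)\ell .
\]
In particular $\ell\ge\delta/2$, and a geodesic from $z$ to $x$ can be prolonged to every point of $\Gamma_1(x)$. So $X$ branches.

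{\it Step 2.} For a compact interval $I$, possibly a point, let
\[
\Lambda_I=\{(z,x)\in\Lambda:\f_1(x)\in I\}.
\]
Let $Z_I$ be its first projection, $S_I(t)$ the set of $t$-intermediate points of its pairs, and $S_I=\bigcup_{t\in[0,1]}S_I(t)$. All these sets are compact.

If $Z_I\neq\emptyset$, consider the triple $(h,A\cap\f_1^{-1}(I),-\f_1)$ with parameter $a=s$. For $z\in Z_I$, its minimizers are exactly the points $x$ with $(z,x)\in\Lambda_I$. So Proposition \ref{P:evo}, with $D=\max\{r_0,\diam A\}$, gives $t_0\in(0,1)$ independent of $I$ such that
\begin{equation}\label{E:low}
m(S_I(t))\ge\kappa\,m(Z_I)\qquad\text{for }0<t<t_0 .
\end{equation}

{\it Step 3.} We claim that there is $C$, independent of $I$, such that
\begin{equation}\label{E:time}
w\in S_I(t)\cap S_I(t'),\quad 0<t<t'<1\qquad\Longrightarrow\qquad t'-t\le C|I| .
\end{equation}
Let $w$ be a $t$-intermediate point of $(z,x)\in\Lambda_I$, take $y\in\Gamma_1(x)$, and put $u=(1-t)s$. The points $z,w,x,y$ lie on a geodesic in this order. By Lemma \ref{L:HL}(ii),
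\[
(w,y)\in\Gamma_{1+u},\quad (w,x)\in R_{1+u,1},\quad d(w,x)=u\ell,\quad d(w,y)=(1+u)\ell .
\]
The same holds for the primed objects attached to $t'$, and $u'<u$. Lemma \ref{L:HL}(v) gives $(1+u')\ell'\le(1+u)\ell$. Equivalently,
\[
d(w,x')=u'\ell'\le(1-\theta)u\ell,\qquad\text{where }\theta=\frac{u-u'}{u(1+u')}\in(0,1).
\]
By Lemma \ref{L:HL}(i) and the convexity of $h$,
\begin{align*}
\f_1(x)+u\,h(\ell)=\f_{1+u}(w)&\le\f_1(x')+u\,h((1-\theta)\ell)\\
&\le\f_1(x')+u\,h(\ell)-u\theta\big(h(\ell)-h(0)\big).
\end{align*}
Therefore
\[
|I|\ge\f_1(x')-\f_1(x)\ge\frac{s(t'-t)}{1+s}\big(h(\delta/2)-h(0)\big),
\]
which proves \eqref{E:time}.

{\it Step 4.} By \eqref{E:low}, \eqref{E:time} and Fubini's theorem,
\[
\kappa t_0\,m(Z_I)\le\int_0^{t_0}m(S_I(t))\,dt\le C|I|\,m(S_I).
\]
Start from a non-degenerate interval $I_0\supset\f_1(A)$. Repeated bisection gives nested intervals with $|I_n|=2^{-n}|I_0|$ and $m(Z_{I_n})\ge2^{-n}m(Z)$. So $m(S_{I_n})$ is bounded below by a positive constant. If $\bigcap I_n=\{\alpha\}$, then $\bigcap S_{I_n}=S_{\{\alpha\}}$ by compactness, and hence $m(S_{\{\alpha\}})>0$.

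Split $\Lambda_{\{\alpha\}}$ into finitely many pieces according to the value of $\ell$. We find $r>0$ and a compact $\Lambda'\subset\Lambda_{\{\alpha\}}$, on which $r\le\ell\le r+\delta/3$, such that the set $S'$ of all intermediate points of pairs in $\Lambda'$ has positive measure.

{\it Step 5.} Put $E=\{\f_1\ge\alpha\}$, and consider the compact set
\[
F=\{v\in A^r:d(v,E)\ge r\}.
\]
Let $w\in S'$ lie between the points of $(z,x)\in\Lambda'$. For $y\in\Gamma_1(x)$, let $v_y$ be a point at distance $r$ from $x$ on a geodesic from $x$ to $y$. For $e\in E$ we have
\[
h(d(e,y))-\psi(y)\ge\f_1(e)\ge\alpha=h(\ell)-\psi(y).
\]
So $d(e,y)\ge\ell$ and $d(e,v_y)\ge r$. Thus $v_y\in F$, and $d(w,v_y)\le d(w,x)+r$.

Now let $v\in F$ be arbitrary. Then $\f_1(v)<\alpha$, while
\[
\f_1(z)\ge\f_{1+s}(z)-h_s(0)=\alpha+h_s(d(z,x))-h_s(0)\ge\alpha .
\]
Hence a geodesic from $z$ to $v$ contains a point $e$ with $\f_1(e)=\alpha$. Lemma \ref{L:HL}(i) gives $d(z,e)\ge d(z,x)$, and $d(e,v)\ge r$ by the definition of $F$. Therefore
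\[
d(w,v)\ge d(z,v)-d(z,w)\ge d(z,x)+r-d(z,w)=d(w,x)+r .
\]
So every $v_y$ is a nearest point to $w$ in $F$. Since $d(v_y,y)\le\delta/3$ and $\diam\Gamma_1(x)\ge\delta$, at least two of these points are distinct. This holds for all $w\in S'$, so (c) fails.
\end{proof}

\begin{proposition}\label{P:maps}
Property $(U)$ implies {\rm(b)}, {\rm(e)}, and the uniqueness of the optimal dynamical plan $\eta$ in the situation of $(M_h)$. Under Assumption \ref{A:1} it also implies $(e_t)_\sharp\eta\ll m$ for $t<1$.
\end{proposition}

\begin{proof}
Let $\mu_0\ll m$, and let $\pi$ be an optimal plan of finite cost for $c=h\circ d$. Such a plan exists, and its support is $c$-cyclically monotone \cite[Theorems 4.1 and 5.10]{Vil}. Let $K$ be a closed ball meeting the support in the sense that $\pi(K\times K)>0$. The standard construction of a potential from a cyclically monotone set \cite[proof of Theorem 5.10]{Vil} gives $\psi:K\to\R$ such that
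\[
\supp\pi\cap(K\times K)\subset\Gamma_1
\]
for the triple $(h,K,\psi)$. The function $\psi$ is continuous, being a $c$-transform on a compact set.

For $x\in K$ and $t\in(0,1)$, the set $R_{1,1-t}(x)$ is the set of minimizers for the triple $(h_t,R_{1,1-t}(K),-\f_{1-t})$. Apply $(U)$ for all rational $t$. It follows that almost every $x\in K$ is the initial point of only one geodesic with endpoints in $\Gamma_1$. Exhaust $X$ by balls. Then almost every $x$ is the initial point of at most one geodesic with endpoints in $\supp\pi$.

Hence $\pi$ is induced by a map and has only one lift $\eta$ to $\G(X)$. This lift is concentrated on a Borel set on which $e_0$ is injective, and such a set is non-branching. The average of two optimal plans is optimal, hence also induced by a map, so the two plans coincide. This proves (b), (e) and the uniqueness of $\eta$.

Finally let Assumption \ref{A:1} hold, and suppose that $(e_t)_\sharp\eta$ charges an $m$-null Borel set $N$, with $0<t<1$. For a large ball $K$ there is then a compact $B\subset K$ with $\mu_0(B)>0$, such that for each $x\in B$ the set $R_{1,1-t}(x)$ is a single point of $N$. As $m(B)>0$, this contradicts Corollary \ref{C:evo}.
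\end{proof}

If (c) fails for $F$, intersect $F$ with closed balls from a countable base. This gives disjoint compact sets $F_1,F_2$ and a compact set $A$ such that
\begin{equation}\label{E:two}
m(A)>0,\qquad d(x,F_1)=d(x,F_2)\quad\text{for all }x\in A .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:local}]
By Propositions \ref{P:U} and \ref{P:maps}, both non-branching and (c) imply (e). Clearly (e) implies (d). Suppose (c) fails, and take $A,F_1,F_2$ as in \eqref{E:two}. Let $\mu_0$ be the normalized restriction of $m$ to $A$, and let $T_i(x)\in F_i$ be Borel choices of nearest points. The plan $\frac12\sum_i(\mathrm{id},T_i)_\sharp\mu_0$ sends every point to nearest points of $F_1\cup F_2$, so it is optimal for every $h\in\HH$. It is not induced by a map, so (d) fails.
\end{proof}

It remains to bring in essential non-branching. We use the following form of Strassen's theorem \cite[Theorem 11]{Str}. Let $\nu,\nu'$ be finite measures on compact metric spaces $S,S'$, and let $R\subset S\times S'$ be closed. If $\nu(B)\le\nu'(R(B))$ for all compact $B\subset S$, then there is a measure on $R$ with first marginal $\nu$ and second marginal at most $\nu'$. (The case of unequal masses reduces to the usual one by adding to $S$ an isolated point related to all of $S'$.)

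\begin{proposition}\label{P:enb}
Under Assumption \ref{A:1}, {\rm(a)} implies {\rm(c)}.
\end{proposition}

\begin{proof}
Suppose (c) fails, take $A,F_1,F_2$ as in \eqref{E:two}, and fix any $p\in(1,\infty)$. Let $h(r)=r^p$ and $Y=F_1\cup F_2$. Denote by $R$, $R^1$, $R^2$ the relations of the triples $(h,Y,0)$, $(h,F_1,0)$, $(h,F_2,0)$. For these triples the minimizers are the nearest points. The set $A$ is good; let $\kappa$ and $D$ be as in Proposition \ref{P:evo}.

{\it Step 1.} Take $s>0$ so small that Proposition \ref{P:evo} applies to $R_{1+s,1}$ and $m(A^{sD}\setminus A)<\kappa\,m(A)$. Strassen's theorem gives a measure on $R_{1+s,1}\cap(A\times A^{sD})$ with first marginal $\kappa\,m|_A$ and second marginal at most $m$. Its restriction $\pi_0$ to $A\times A$ is not zero. Let $\nu\le m|_A$ be the second marginal of $\pi_0$.

Choose $b\in(0,1)$ with $2bD<d(F_1,F_2)$. By Corollary \ref{C:evo} and Strassen's theorem, there are measures $\pi_i$ on $R^i_{1,b}$ with first marginal $\nu$ and second marginal bounded by a multiple of $m$. For $x\in A$, \eqref{E:two} gives $R^i_{1,b}(x)\subset R_{1,b}(x)$. Moreover $R^i_{1,b}(x)$ lies within distance $bD$ of $F_i$, so $R^1_{1,b}(x)\cap R^2_{1,b}(x)=\emptyset$.

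{\it Step 2.} Glue $\pi_0,\pi_1,\pi_2$ along $\nu$ and normalize. This gives a probability measure on quadruples $(z,x,w_1,w_2)$ with $w_1\ne w_2$. By Lemma \ref{L:HL}(iv), $(z,w_i)\in R_{1+s,b}$, and $x$ is a $t$-intermediate point of $(z,w_i)$ for $t=s/(1+s-b)$. With a Borel selection of geodesics, join $z$ to $x$ and then $x$ to $w_i$. We obtain $\gamma^1,\gamma^2\in\G(X)$ which agree on $[0,t]$ and differ at time $1$.

Let $\eta$ be the average of the laws of $\gamma^1$ and $\gamma^2$. Its marginals at times $0$ and $1$ are absolutely continuous and compactly supported. By Lemma \ref{L:HL}(i),
\[
(1+s-b)^{1-p}d(z,w)^p\ge\f_{1+s}(z)-\f_b(w)\qquad\text{for all }z,w,
\]
with equality at the endpoints of $\eta$-almost every geodesic. So $\eta$ is an optimal dynamical plan for $d^p$. Any Borel set of full $\eta$-measure contains both $\gamma^1$ and $\gamma^2$ for almost every quadruple, and hence is branching. Thus (a) fails.
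\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:local}, (c), (d) and (e) are equivalent. By Propositions \ref{P:U} and \ref{P:maps}, (c) implies (b) and the statements on $\eta$. Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{P:enb}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:CD}]
The condition $\mathsf{CD}_p(K,N)$ implies $\mathsf{MCP}(K,N)$, and hence \eqref{E:CH}; see \cite[Section 2.2]{ACCMS}. So Assumption \ref{A:1} holds, and the space is $q$-essentially non-branching by Theorem \ref{T:main}. By \cite[Theorem 1.1]{ACCMS}, a $\mathsf{CD}_p(K,N)$ space with $m(X)=1$ which is both $p$- and $q$-essentially non-branching satisfies $\mathsf{CD}_q(K,N)$.
\end{proof}

\end{document}
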